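\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PC}{\mathbf{P}\mathbb{C}}
\newcommand{\Qc}{\ensuremath{\mathsf{Q}}}
\newcommand{\Qs}{\ensuremath{\mathsf{Q}^{*}}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\bang}{{!}}
\newcommand{\cons}{\mathbin{::}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}

\title{Quantum Lambda Calculi with Classical Control:\\
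Rings, Fields and Exact Expressive Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago, Masini and Zorzi proved that their measurement-free quantum
$\lambda$-calculus is equivalent to finitely generated circuit families. We
determine which transformations these models compute, and what changes when
measurement is added. Without measurement, a family of isometries is definable
iff it is computable over a finitely generated \emph{ring}. With measurement, a
family of quantum operations is definable iff it has an enumerable Kraus
decomposition over a finitely generated \emph{field}. Neither result involves
approximation. Over every such ring, a suitable finite gate set makes synthesis
polynomial. Over a field, isometries can be implemented at polynomial expected
cost iff the field is algebraic.
\end{abstract}

\section{Introduction}

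Quantum computation is usually studied up to approximation, and then the choice
of a universal gate set hardly matters. Programming languages raise a finer
question. A program mentions finitely many gates and has one definite meaning:
\emph{which transformations are meanings of programs?} If all unitaries are
primitives, every quantum operation on a fixed register is one~\cite{Sel04}. For
computable gates, and for programs that handle registers of every size, the
answer must involve both computability and arithmetic. Two lines of work
approach it.

\paragraph{Dal Lago, Masini and Zorzi's Approach.}
The calculus \Qc\ of~\cite{DMZ07} is an untyped linear $\lambda$-calculus whose
terms drive a quantum register. The main theorem of that paper makes \Qc\
equivalent to finitely generated circuit families, that is, to computable
sequences of circuits over a finite gate set. Under polynomial time bounds, such
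families are in turn perfectly equivalent to quantum Turing
machines~\cite{NO09}.

These theorems compare one model with another. They do not say which families of
matrices either model computes, nor when a family that uses infinitely many gates
can be simulated. Moreover, \Qc\ has no measurement, and its authors expected
that adding one would leave the extensional power unchanged. They later
introduced the extension \Qs\ and proved it confluent~\cite{DMZ11}. We know of no
earlier description of what \Qs\ computes.

\paragraph{The Number-Theoretic Approach.}
For particular gate sets, exact circuits are well understood. Giles and
Selinger~\cite{GS13} proved that Clifford+$T$ circuits with clean ancillas
compute exactly the unitaries over $\ZZ[1/\sqrt2,i]$, and
Kliuchnikov~\cite{Kli13} gave a polynomial size bound. There are similar
theorems for some subrings~\cite{AGR20}, and for Clifford gates together with a
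phase of order $2^k$~\cite{AGKMMR24} or $3\cdot2^k$~\cite{DR25}. Recently
Deaconu~\cite{Dea26} treated all prime-power orders, on qudits of the
corresponding prime dimension, with a single ancilla. All these rings lie in
cyclotomic fields. As for measurement, Paetznick and Svore~\cite{PS14} studied
the one-qubit unitaries obtainable by repeat-until-success circuits.
Rudolph~\cite{Rud24} showed how to apply any unitary over $\QQ(e^{2\pi i/2^k})$
exactly, with an exponentially small probability of failure.

\paragraph{Our Proposal.}
We characterize both calculi without reference to a second model of computation.
\begin{itemize}
\item \emph{Without measurement, the invariant is a ring.} Take any finite gate
set $G$, and add the Toffoli gate, $H\otimes H$, inverses and controlled gates.
The resulting circuits compute exactly the isometries over the ring $R_G$
generated by the gate entries (Theorem~\ref{th:ring}). Hence \Qc\ defines exactly
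the families computable over a finitely generated ring (Theorem~\ref{th:Q}). As a
by-product, the Giles--Selinger characterization extends to phases of every order
divisible by~$8$. Orders other than powers of two were posed as a question
in~\cite{AGKMMR24}.
\item \emph{The overhead is polynomial.} Every finitely generated ring, algebraic
or not, admits a finite gate set with polynomial-time exact synthesis
(Theorem~\ref{th:poly}). The gates that generate the ring do not always suffice
for this (Proposition~\ref{pr:slow}).
\item \emph{With measurement, the invariant is a field.} The definable operations
are those with an enumerable Kraus decomposition over the fraction field of $R_G$
(Theorem~\ref{th:field}). So, in the exact sense, measurement does increase the
expressive power, even for families of unitaries (Corollary~\ref{co:sep}).
\item \emph{Division is cheap only in number fields.} Isometries over a field can
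be implemented at polynomial expected cost iff the field is algebraic
(Theorem~\ref{th:cost}).
\end{itemize}

We borrow several techniques. Linear combinations of unitaries~\cite{CW12} and
oblivious amplitude amplification~\cite{BCCKS14} were combined for exact
simulation in~\cite{Rud24} and, with continuous gates, in~\cite{YZZ26}. Tuning a
success probability before amplifying it goes back to~\cite{BH97}, and dyadic
corrections serve this purpose in~\cite{OAI26}. Our retry loop is a variant of
the one in~\cite{MW05}. Splitting an operation into successive binary
measurements is an idea of~\cite{LV01}, and our last lower bound is a hybrid
argument in the style of~\cite{BBBV97}.

The rest of the paper is organized in this way:
\begin{itemize}
\item Section~\ref{se:math} fixes the algebraic notions and the circuit model;
\item Section~\ref{se:calc} recalls the calculi and relates terms to simple
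machines;
\item Section~\ref{se:synth} proves the synthesis theorem;
\item Section~\ref{se:power} derives the expressive power of \Qc\ and studies
its cost;
\item Section~\ref{se:meas} does the same for \Qs.
\end{itemize}

\section{Mathematical Structures}\label{se:math}

\subsection{Rings and Fields}

Let $\DD=\ZZ[1/2]$ be the ring of dyadic numbers, and let $\PC$ be the set of
polynomial-time computable complex numbers. The set $\PC$ is a field, closed
under conjugation and under square roots of nonnegative reals. As
in~\cite{DMZ07}, a \emph{gate} is a unitary on finitely many qubits with entries
in $\PC$. An \emph{isometry} from $n$ to $m$ qubits is a $2^m\times2^n$ matrix
$V$ with $V^\dagger V=I$. Unitaries and unit vectors are special cases.

Fix generators of a finitely generated ring. An element is \emph{described} by an
integer polynomial in the generators, with coefficients in binary and exponents
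in unary. An element of a finitely generated field is described by a quotient of
two such polynomials, the second having a nonzero value. A matrix is described by
listing all its entries. Changing generators takes polynomial time, because the
number of variables is fixed.

\begin{definition}
A sequence of matrices is \emph{computable over} a finitely generated ring $R$
if an algorithm produces, from $n$, a description of the $n$-th matrix.
\end{definition}

\begin{definition}
For a finite set of gates $G$, let $R_G$ be the ring generated by $1/2$, the
entries of the gates in $G$, and their conjugates. Let $K_G$ be its fraction
field.
\end{definition}

For $x\in[-1,1]$, let $\rot(x)$ be the rotation of the plane by $\arccos x$. Its
top left entry is $x$.

\begin{lemma}\label{le:contain}
Every finitely generated subring of $\PC$ lies in some $R_G$, and every finitely
generated subfield lies in some $K_G$.
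\end{lemma}
\begin{proof}
Take $\mathrm{diag}(1,i)$ and the gates $\rot(2^{-l}x)$, where $x$ ranges over
the real and imaginary parts of the generators and $l$ is large enough.
\end{proof}

\subsection{Circuits}

Let $H$ be the Hadamard gate. The finite set $\Gh$ consists of the NOT gate and,
for each $g\in G\cup\{\mathrm{CNOT},H\otimes H\}$, of $g$, $g^\dagger$ and their
singly controlled versions. It contains the Toffoli gate, and all its entries lie
in $R_G$. A \emph{$G$-circuit} is a circuit over $\Gh$. Its \emph{size} $|C|$
counts gates and wires. We identify a circuit with its unitary.

\begin{definition}
Let $C$ have $w$ wires and, for $n\le w$, put
$\iota_n\psi=\psi\otimes\ket{0^{w-n}}$. A matrix $\iota_m^\dagger C\iota_n$ is a
\emph{block} of $C$. The circuit \emph{computes} the isometry $V$ if
$C\iota_n=\iota_mV$. A \emph{finitely generated family} is a computable sequence
of $G$-circuits, for one finite $G$.
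\end{definition}

If a block is an isometry then, by comparison of norms, the circuit computes it.
We freely use reusable scratch wires that start and end in $\ket0$. With their
help we can:
\begin{itemize}
\item invert a circuit, or add a control to it, at a constant factor in size (two
controls are merged by a Toffoli gate);
\item test reversibly whether $p$ wires hold an integer in a given interval, with
$O(p)$ gates;
\item change the sign of the state according to such a test, since conjugating
$\mathrm{NOT}\otimes I$ by $H\otimes H$ gives $\mathrm{diag}(1,-1)\otimes I$.
\end{itemize}
In particular, the reflection $I-2\iota_n\iota_n^\dagger$ costs $O(w)$ gates.

\section{The Calculi \Qc\ and \Qs}\label{se:calc}

\subsection{Terms and Computations}

The terms of \Qs\ are generated by
\[
\begin{array}{rcl}
M&::=&x\mid r\mid 0\mid 1\mid U\mid \bang M\mid MM\mid\langle M,\ldots,M\rangle
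\mid\lambda x.M\mid\lambda\langle x_1,\ldots,x_k\rangle.M\mid\lambda\bang x.M\\
&&\mid\mathtt{new}(M)\mid\mathtt{meas}(M)\mid
\mathtt{if}\ M\ \mathtt{then}\ M\ \mathtt{else}\ M,
\end{array}
\]
where $r$ is a quantum variable and $U$ is a gate. A tuple with one component is
identified with that component. The calculus \Qc\ omits the last two
constructors. All terms are assumed well formed~\cite{DMZ07,DMZ11}. In
particular, quantum variables and variables bound without $\bang$ are
\emph{linear}: they occur exactly once, and never under $\bang$ or in a branch of
a conditional within their scope. A \emph{closed} term has no free variables of
either kind.

A \emph{configuration} $[\psi,M]$ pairs a term with a state of the qubits named
by its quantum variables. The principal reductions are
\[
\begin{array}{c}
(\lambda x.M)N\to M\{N/x\},\qquad
(\lambda\bang x.M)\bang N\to M\{N/x\},\qquad
(\lambda\langle\vec x\rangle.M)\langle\vec r\rangle\to M\{\vec r/\vec x\},\\[2pt]
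U\langle\vec r\rangle\to\langle\vec r\rangle,\qquad
\mathtt{new}(c)\to r,\qquad \mathtt{meas}(r)\to\bang c .
\end{array}
\]
The last three act on the register. They respectively apply $U$, add a qubit
$\ket c$, and measure and remove a qubit, with outcome $c$. A conditional selects
its first branch on $1$ and its second on $0$. There are also two commutative
rules, which our encodings do not use. Reduction is forbidden under $\bang$ and
in the branches of a conditional.

A \emph{maximal computation} is a tree obtained by contracting one redex at each
node that is not normal, and branching at measurements. We use the confluence
theorem of~\cite{DMZ11}: \emph{the probability of reaching a given normal
configuration is the same in all maximal computations from a given
configuration.} In \Qc, normal forms are unique~\cite{DMZ07}.

Lists are encoded as in~\cite{DMZ07}, by $[\,]=\lambda\bang u.\lambda\bang v.v$
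and $h\cons t=\lambda\bang u.\lambda\bang v.u\,h\,t$. Let $M$ be closed, and
reduce $M[r_1,\ldots,r_n]$ by a computable strategy that looks only at the term.
A \emph{run} is a branch $b$ that ends in a list of quantum variables, say $m$ of
them. Its \emph{operator} $A_b$ is the $2^m\times2^n$ matrix obtained by
composing, without renormalization, the gates, the maps $\ket c$ and $\bra c$,
and the reorderings along $b$. Induction on the depth of the tree gives
$\sum_bA_b^\dagger A_b\le I$.

\begin{definition}
The closed term $M$ \emph{denotes} the family of completely positive maps
\[
\E_{n,m}(\rho)=\sum_bA_b\,\rho\,A_b^\dagger ,
\]
where $b$ ranges over the runs with $n$ inputs and $m$ outputs.
\end{definition}

By confluence, the value of $\E_{n,m}$ on pure states does not depend on the
strategy. By linearity, neither does $\E_{n,m}$ itself.

\subsection{Controllers}

A \emph{$G$-controller} has a finite deterministic control and finitely many
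stacks, each holding either bits or qubits. An instruction does one of the
following:
\begin{itemize}
\item tests a stack for emptiness, pushes a bit, or pops a bit and branches on
it;
\item pushes a fresh qubit $\ket0$, moves a qubit between the tops of two stacks,
or applies a gate of $\Gh$ to the topmost qubits of a stack;
\item pops a qubit, measures it and branches on the outcome;
\item halts.
\end{itemize}
Input and output are on the first stack, and the other stacks are empty at the
start and at the end. An empty stack is never popped. Halting runs, their
operators and the family denoted are defined as for terms.

Bit stacks simulate Turing tapes, and three qubit stacks allow any rearrangement
of the register. So a controller can execute, with polynomial overhead, any
algorithm that chooses its next quantum action from $n$ and the past outcomes. We
will describe controllers in this informal way.

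\begin{proposition}\label{pr:control}
Let $G$ be a finite set of gates.
\begin{enumerate}
\item For every closed term with gates in $\Gh$, there is a $G$-controller whose
runs have the same operators.
\item For every $G$-controller there is a closed term with gates in $\Gh$ that
has, for each $n$, a maximal computation whose runs have the same operators. This
computation spends $O(1)$ steps per instruction.
\end{enumerate}
Both translations preserve the absence of measurement.
\end{proposition}
\begin{proof}
For the first claim, the controller stores the term on its bit stacks, reduces
it, and carries out the quantum steps. It loops forever on a normal form that is
not a list of quantum variables.

For the second, let the control states be $1,\ldots,s$, with $1$ initial, and let
there be $p$ stacks. Represent stacks by lists, and bits by
$B_1=\lambda\bang u.\lambda\bang v.u$ and $B_0=\lambda\bang u.\lambda\bang v.v$.
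Put
\[
J_\ell=f_\ell\,\bang f_1\cdots\bang f_s,\qquad
E_\ell=\lambda\bang f_1\ldots\lambda\bang f_s.\lambda x_1\ldots\lambda x_p.N_\ell ,
\]
with $N_\ell$ defined below. State $\ell$ with stacks $L_1,\ldots,L_p$ is
represented by $E_\ell\,\bang E_1\cdots\bang E_s\,L_1\cdots L_p$.

Suppose that $P$ has free linear variables $\vec y$, and that $N$ has these
together with $h$ and $t$. Define
\[
\mathbf{case}(x;\ h,t\Rightarrow N;\ P)
=x\ \bang(\lambda h.\lambda t.\lambda\vec y.N)\ \bang(\lambda\vec y.P)\ \vec y .
\]
This term is well formed. It reduces to $P$ when $x$ is $[\,]$, and to
$N\{h'/h,t'/t\}$ when $x$ is $h'\cons t'$. An unreachable branch is filled with
the identity applied to the required linear variables. To \emph{pop $h$ before
$N$} means to form $\mathbf{case}(x_1;\ h,x_1\Rightarrow N;\ P)$ with $P$
unreachable.

We give $N_\ell$ for instructions on stacks $1$ and $2$, with successor states
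$\ell'$ and $\ell''$. Other stacks are treated in the same way.
\[
\begin{array}{ll}
\text{test:}&\mathbf{case}(x_1;\ h,t\Rightarrow J_{\ell'}(h\cons t)x_2\cdots x_p;\
J_{\ell''}[\,]x_2\cdots x_p)\\
\text{push bit $c$:}&J_{\ell'}(B_c\cons x_1)x_2\cdots x_p\\
\text{pop bit:}&\text{pop $h$ before }\ h\ \bang J_{\ell'}\ \bang J_{\ell''}\ x_1\cdots x_p\\
\text{fresh qubit:}&(\lambda h.J_{\ell'}(h\cons x_1)x_2\cdots x_p)\ \mathtt{new}(0)\\
\text{move:}&\text{pop $h$ before }\ J_{\ell'}\,x_1(h\cons x_2)x_3\cdots x_p\\
\text{gate:}&\text{pop $h_1,\ldots,h_k$ before }\
(\lambda\langle\vec h\rangle.J_{\ell'}(h_1\cons\cdots\cons h_k\cons x_1)x_2\cdots x_p)
(U\langle\vec h\rangle)\\
\text{measure:}&\text{pop $h$ before }\
(\mathtt{if}\ (\lambda\bang b.b)\,\mathtt{meas}(h)\ \mathtt{then}\ J_{\ell'}\
\mathtt{else}\ J_{\ell''})\,x_1\cdots x_p
\end{array}
\]
The halting instruction consumes the empty lists $x_2,\ldots,x_p$ by nested case
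distinctions and returns $x_1$. Use head reduction, but contract the displayed
$\mathtt{new}$, gate and $\mathtt{meas}$ redexes before passing on their results.
Each instruction is then simulated in boundedly many steps, with the same action
on the register. The required term is
$\lambda x.E_1\,\bang E_1\cdots\bang E_s\,x\,[\,]\cdots[\,]$.
\end{proof}

\section{Synthesizing Circuits}\label{se:synth}

We synthesize an isometry $V$ in two stages. We first obtain a small multiple of
$V$ as a block, and then remove the scalar exactly. The point is that dyadic
weights suffice in both stages, so that no new gate is needed.

\begin{lemma}[Linear Combinations]\label{le:lcu}
Let $A_1,\ldots,A_s$ be blocks, of the same shape, of $G$-circuits
$C_1,\ldots,C_s$. Let $\lambda_j\in2^{-p}\ZZ$ satisfy $\sum_j|\lambda_j|\le1$.
Then $\sum_j\lambda_jA_j$ is a block of a $G$-circuit of size
$O(\sum_j(|C_j|+p))$.
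\end{lemma}
\begin{proof}
Pad the circuits to a common width, and assume $p$ even. Choose disjoint
intervals $I_j\subseteq\{0,\ldots,2^p-1\}$ with $2^p|\lambda_j|$ elements. Apply
$H^{\otimes p}$ to $p$ fresh wires. If they hold an element of $I_j$, apply
$\mathrm{sgn}(\lambda_j)C_j$. If they hold an element of no interval, flip one
more fresh wire. Finally apply $H^{\otimes p}$ again. The resulting block is the
average of the blocks of the $2^p$ cases, which is $\sum_j\lambda_jA_j$.
\end{proof}

\begin{lemma}\label{le:block}
From a description of a matrix $A$ over $R_G$, one can compute $e\ge1$ and a
$G$-circuit with block $2^{-e}A$.
\end{lemma}
\begin{proof}
An entry of $g$ or $g^\dagger$ is a $1\times1$ block: surround the gate with NOT
gates. A matrix unit $\ket x\bra{x'}$ is a block: add $x'$ bitwise to the input,
write $x$ on fresh wires, and swap these to the front. Running circuits on
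disjoint wires multiplies a block by $1\times1$ blocks. Thus
$A=\sum_j\lambda_jA_j$, with blocks $A_j$ and dyadic $\lambda_j$. Choose
$2^e\ge\sum_j|\lambda_j|$ and apply Lemma~\ref{le:lcu}.
\end{proof}

\begin{lemma}[Exact Amplification]\label{le:amp}
Let $V$ be an isometry, and let $2^{-e}V$, with $e\ge1$, be a block of a
$G$-circuit $C$. Then $V$ is computed by a $G$-circuit of size $O(2^e(|C|+e))$,
which can be constructed in time polynomial in this bound.
\end{lemma}
\begin{proof}
For a circuit $W$ with block $A$, put
\[
\mathrm{Amp}(W)=-W(I-2\iota_n\iota_n^\dagger)W^\dagger(I-2\iota_m\iota_m^\dagger)W .
\]
Expanding the product shows that its block is $3A-4AA^\dagger A$. If
$A=\sin(\theta)V$, this is $\sin(3\theta)V$.

Start from $C$, with $\theta=\arcsin2^{-e}\le\pi/6$. Apply $\mathrm{Amp}$ $k$
times, where $k$ is least such that $3^k\theta\ge\pi/6$. Then $3^k\theta<\pi/2$,
so $3^k=O(2^e)$. We obtain a circuit of size $O(3^k|C|)$ with block $\sigma V$,
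where $1/2\le\sigma<1$. Each application replaces the scalar $c$ by $3c-4c^3$, so
$\sigma\in2^{-p}\ZZ$ with $p=3^ke$.

We claim that $V/2$ is a block. This is clear if $\sigma=1/2$, so assume
$\sigma\ge1/2+2^{-p}$. Let $\alpha$ be the largest element of $2^{-p-e}\ZZ$ with
$\alpha\sigma\le1/2$, and let $\beta=2^e(1/2-\alpha\sigma)$. Both numbers are
dyadic, with $O(p)$ bits, and
\[
0\le\beta<2^{-p},\qquad
0\le\alpha\le1-\frac{\sigma-1/2}{\sigma}\le1-2^{-p}.
\]
By Lemma~\ref{le:lcu}, $\alpha\cdot\sigma V+\beta\cdot2^{-e}V=V/2$ is a block of
a circuit of size $O(3^k|C|+p)$. One more application of $\mathrm{Amp}$ gives the
block $V$.
\end{proof}

\begin{theorem}[Exact Synthesis]\label{th:ring}
Let $G$ be any finite set of gates. An isometry is computed by a $G$-circuit iff
its entries lie in $R_G$. The circuit can be found effectively from a description
of the isometry.
\end{theorem}
\begin{proof}
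The condition is necessary because the gates of $\Gh$ have entries in $R_G$. It
is sufficient by Lemmas~\ref{le:block} and~\ref{le:amp}.
\end{proof}

\begin{remark}
The passage from $G$ to $\Gh$ cannot be weakened. A gate set that computes all
unitaries over $R_G$ must in particular compute the members of $\Gh$.
Theorem~\ref{th:ring} says that this finite test is also sufficient.
\end{remark}

\begin{corollary}\label{co:cyclo}
Let $N$ be any positive multiple of $8$, let $\zeta=e^{2\pi i/N}$, and let
$T_N=\mathrm{diag}(1,\zeta)$. Circuits over $\{H,\mathrm{CNOT},T_N\}$ with clean
ancillas compute exactly the unitaries over $\ZZ[1/2,\zeta]$.
\end{corollary}
\begin{proof}
For $G=\{T_N\}$ we have $R_G=\ZZ[1/2,\zeta]$, and this ring contains $1/\sqrt2$.
The given gates include Clifford+$T$, so by~\cite{GS13} they compute every
unitary over $\ZZ[1/\sqrt2,i]$. A controlled $T_N$ is obtained from $T_N$ and two
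Toffoli gates, and inverses are powers. Hence they compute all of $\Gh$, and
Theorem~\ref{th:ring} applies.
\end{proof}

\section{Expressive Power}\label{se:power}

\subsection{From Rings to Terms and Back}

Let $(V_n)$ be a family of isometries from $n$ to $m(n)$ qubits, with $m$
computable. A closed term $M$ of \Qc\ \emph{defines} $(V_n)$ if, for every $n$,
there is $w$ such that for all states $\psi$
\[
[\psi,\ M[r_1,\ldots,r_n]]\ \to^*\
[V_n\psi\otimes\ket{0^{w-m(n)}},\ [r'_1,\ldots,r'_w]].
\]
The trailing zeros are allowed because \Qc\ cannot discard a qubit.

\begin{theorem}[Expressive Power of \Qc]\label{th:Q}
The following are equivalent:
\begin{enumerate}
\item $(V_n)$ is defined by a term of \Qc;
\item $(V_n)$ is computed by a finitely generated circuit family;
\item $(V_n)$ is computable over a finitely generated subring of $\PC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $G$ be the set of gates occurring in the term.
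Proposition~\ref{pr:control} gives a controller that never measures and always
halts. Recording its actions on input length $n$ yields a circuit for $V_n$.
Conversely, a controller can generate and execute the circuits of a finitely
generated family, so (2) implies (1).

Multiplying out the gates of a $G$-circuit gives a description of its matrix over
$R_G$, so (2) implies (3). Finally, (3) implies (2) by Lemma~\ref{le:contain} and
Theorem~\ref{th:ring}.
\end{proof}

The equivalence of (1) and (2) is the theorem of~\cite{DMZ07}, restated for
quantum inputs. The new part is~(3).

\begin{remark}
The families of~\cite{DMZ07} read bits: they load the wires with constants and
with copies of some input bits. On the selected bits, this loading is an isometry
with entries $0$ and $1$. So Theorem~\ref{th:ring} also settles that setting. Up
to trailing zeros, the maps computed there are exactly those sending
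$c\in\{0,1\}^n$ to $V_n\ket{c|_{S_n}}$, where $(S_n)$ is a computable sequence of
sets of positions and $(V_n)$ is a sequence of isometries computable over a
finitely generated subring of $\PC$.
\end{remark}

\subsection{The Cost of the Encoding}

The circuits above can be exponentially large. An entry of modulus at most one
may be described by huge coefficients that cancel, and then the number $2^e$ of
Lemma~\ref{le:block} is huge. We now remove the cancellation by choosing better
generators. For a polynomial $P$, let $\|P\|_1$ be the sum of the moduli of its
coefficients.

\begin{lemma}[Short Expansions]\label{le:short}
Let $R_0$ be generated by $1/2$ and finitely many real elements of $\PC$. There
are a finite gate set $G$ and a polynomial-time algorithm with the following
behaviour.

The input is a description, of size $L$, of a matrix $A=A'+iA''$ with $A',A''$
over $R_0$. It must satisfy $|\varphi(a)|\le1$ for every entry $a$ of $A'$ or
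$A''$ and every ring homomorphism $\varphi:R_0\to\RR$. The output is a
$G$-circuit with block $2^{-e}A$, where $e\ge1$ and $2^e$ is polynomial in $L$.

If the generators are algebraic, it is enough to assume $|a|\le1$.
\end{lemma}
\begin{proof}
\emph{New generators.} Split the generators into a transcendence basis
$s=(s_1,\ldots,s_d)$ and the rest, $u_1,\ldots,u_r$. Clearing denominators in the
minimal polynomial of $u_j$ over $\QQ(s)$ gives an integer polynomial $F_j(S,U)$
with $F_j(s,u_j)=0$ and $\partial_UF_j(s,u_j)\ne0$. Choose a dyadic $\gamma_j$
such that $\Phi_j=U-\gamma_jF_j$ satisfies $|\partial_U\Phi_j(s,u_j)|<1/4$. For a
power of two $\delta$ and a point $(s^*,u^*)$, put
\[
t=\frac{s-s^*}{\delta^2},\qquad y_j=\frac{u_j-u_j^*}{\delta},\qquad
P_j(T,Y_j)=\frac{\Phi_j(s^*+\delta^2T,\ u_j^*+\delta Y_j)-u_j^*}{\delta}.
\]
Then $y_j=P_j(t,y_j)$.

If $(s^*,u^*)=(s,u)$, the constant term of $P_j$ vanishes, the coefficient of
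$Y_j$ has modulus below $1/4$, and all other coefficients are $O(\delta)$. Fix
$\delta$ so small that, for all $j$,
\begin{equation}\label{eq:contr}
\|P_j\|_1<1/2,\qquad\|\partial_{Y_j}P_j\|_1<1/2 .
\end{equation}
Now move $(s^*,u^*)$ to a dyadic point so close to $(s,u)$ that~\eqref{eq:contr}
still holds and all $|t_k|,|y_j|$ are below $1$. Then $R_0=\DD[t,y]$, the $P_j$
have dyadic coefficients, and the $t_k$ are algebraically independent. Let $G$
consist of $\mathrm{diag}(1,i)$ and the gates $\rot(t_k)$, $\rot(y_j)$.

\emph{A cube of homomorphisms.} Let $\tau$ range over the closed complex unit
polydisc. By~\eqref{eq:contr}, $P_j(\tau,\cdot)$ is a contraction of the closed
unit disc. Its fixed point $y_j(\tau)$ is the uniform limit of the iterates from
$0$. So it is continuous, holomorphic in the interior, and real for real $\tau$.
Moreover $y_j(t)=y_j$.

Suppose that a dyadic polynomial $\Psi$ vanishes at $(t,y)$, and let
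$f(\tau)=\Psi(\tau,y(\tau))$. We claim that $f=0$. The holomorphic functions on
the open polydisc form an integral domain. In its fraction field each $y_j(\tau)$
is algebraic over $\QQ(\tau)$, being a root of the nonzero polynomial
$Y_j-P_j(\tau,Y_j)$. So $f$ is algebraic too. If $f\ne0$, it satisfies an
equation $\sum_kc_k(\tau)f^k=0$, with rational polynomials $c_k$ and $c_0\ne0$.
Evaluating at $\tau=t$ gives $c_0(t)=0$, which contradicts algebraic
independence.

Hence, for each $\tau\in[-1,1]^d$, the assignment $(t,y)\mapsto(\tau,y(\tau))$
defines a homomorphism $\varphi_\tau:R_0\to\RR$. These are the only homomorphisms
we use. When $d=0$ there is just one, the inclusion.

\emph{Rewriting an entry.} Write an entry $a$ as the value at $(t,y)$ of a dyadic
polynomial in $T,Y$. This polynomial has degree at most $L$ and coefficients of
$O(L)$ bits. In one \emph{round}, take every monomial that contains some $Y_j$,
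and replace one such factor by $P_j$. The value at $(t,y)$ is unchanged.
By~\eqref{eq:contr}, the norm $\|\cdot\|_1$ of the part involving $Y$ is at least
halved. Degrees and bit lengths grow by $O(1)$ per round, and the number of
variables is fixed. After $O(L)$ rounds, hence in polynomial time, we reach
\[
a=p(t)+q(t,y),\qquad\|q\|_1\le1,
\]
with $p$ and $q$ of degree $O(L)$. Applying $\varphi_\tau$ shows that
$|p(\tau)|\le2$ throughout $[-1,1]^d$.

Expand $p$ in products of the Chebyshev polynomials $\mathrm{ch}_k$, defined by
$\mathrm{ch}_k(\cos\theta)=\cos k\theta$. There are $O(L^d)$ coefficients. They
are dyadic, because a power of $\cos\theta$ is a dyadic combination of the
$\cos k\theta$. By orthogonality of the cosines, each has modulus at most
$2^{d+1}$.

Now $\mathrm{ch}_k(x)$ is the top left entry of $\rot(x)^k$. So every Chebyshev
product in $t$, and every monomial of $q(t,y)$, is a block of a $G$-circuit of
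size $O(L)$. Multiply by matrix units and, for $A''$, by $i$. This expresses $A$
as a dyadic combination of polynomially many blocks, and the moduli of the
coefficients sum to $O(L^{d+1})$. Lemma~\ref{le:lcu} concludes the proof.
\end{proof}

\begin{theorem}[Polynomial Synthesis]\label{th:poly}
For every finitely generated subring $R$ of $\PC$, there are a finite gate set
$G$ and a polynomial-time algorithm that turns a description of any isometry $V$
over $R$ into a $G$-circuit computing $V$.
\end{theorem}
\begin{proof}
Let $R_0$ be generated by $1/2$ and the real and imaginary parts of the
generators of $R$. Write $V=V'+iV''$ over $R_0$. In each column, the squares of
the entries of $V'$ and $V''$ sum to $1$. Every homomorphism $R_0\to\RR$
preserves this identity, so Lemma~\ref{le:short} applies. Since $2^e$ is
polynomial, so is the cost of Lemma~\ref{le:amp}.
\end{proof}

Thus finiteness of the gate set can be replaced by finite generation of the ring,
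even under time bounds.

\begin{corollary}
Consider a polynomial-time uniform circuit family whose gates, given by their
descriptions, are arbitrary unitaries over a fixed finitely generated subring of
$\PC$. The same unitaries are computed by a polynomial-time uniform finitely
generated family. They are also defined by a term of \Qc\ that reaches its normal
form in polynomially many steps.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:poly} to each gate, and then Proposition~\ref{pr:control}.
\end{proof}

One might hope that, for $R=R_G$, the set $G$ itself always works in
Theorem~\ref{th:poly}. This is false.

\begin{proposition}\label{pr:slow}
There are a finite gate set $G$ and unit vectors $\psi_k$ over $R_G$, with
descriptions of size polynomial in $k$, such that every $G$-circuit computing
$\psi_k$ has $\Omega(2^k)$ gates.
\end{proposition}
\begin{proof}
The number $z=e^{i}\in\PC$ is transcendental. So $\Lambda=\DD[z,z^{-1}]$ is a
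ring of Laurent polynomials, on which conjugation is $z\mapsto z^{-1}$. The real
number $q=(z+z^{-1}-5/2)/8$ vanishes, as a Laurent polynomial, at $2$ and at
$1/2$. By Lemma~\ref{le:lcu}, $q$ is a block of a
$\{\mathrm{diag}(1,z)\}$-circuit. The rest of the first column of that circuit is
a vector $v$ over $\Lambda$ with $v^\dagger v=1-q^2$. Therefore
\[
\psi_k=(qz^k,\ 1-q^2,\ qv)
\]
is a unit vector, which we pad with zeros. Let $G=\{g_0,g_1\}$, where $g_k$ is
the unitary
\[
\begin{pmatrix}0&\psi_k^\dagger\\ \psi_k&I-\psi_k\psi_k^\dagger\end{pmatrix},
\]
padded with an identity matrix. The ring $R_G$ contains $q$, $qz$ and the entries
of $qv$. The recurrence $qz^{k+1}=(8q+5/2)qz^k-qz^{k-1}$ then describes $\psi_k$
over $R_G$ in polynomial size.

We have $R_G\subseteq\DD+q\Lambda$, so every $g\in\Gh$ satisfies $g(2)=g(1/2)$.
Unitarity gives the polynomial identity $g(z^{-1})^{\mathsf T}g(z)=I$. Hence
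$g(2)$ is a real orthogonal matrix. By the product rule, the derivative at $z=2$
of a circuit with $N$ gates has norm at most $N\max_g\|g'(2)\|$. But a circuit
computing $\psi_k$ has the entry $qz^k$, whose derivative at $2$ is
$\frac3{32}2^k$.
\end{proof}

\section{On the Measurement Operator}\label{se:meas}

With measurement and recursion, a computation can be retried until it succeeds.
This has the effect of division. Say that a controller \emph{implements} an
isometry $V$ if it realizes the map $\rho\mapsto V\rho V^\dagger$. In particular,
it halts with probability one.

\begin{lemma}[Retrying]\label{le:retry}
Let $V$ be an isometry, and let $cV$, with $c\ne0$, be a block of a $G$-circuit
$W$. Given $W$, a $G$-controller can implement $V$ with $O(|c|^{-2})$ expected
uses of $W$ and $W^\dagger$. In particular, a $G$-controller can implement any
isometry over $K_G$, given its description.
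\end{lemma}
\begin{proof}
Write $W\iota_n=c\,\iota_mV+E$ with $\iota_m^\dagger E=0$. Then
$E^\dagger E=(1-|c|^2)I$.

The controller appends zero wires and applies $W$. It then tests whether all
wires after the first $m$ are zero, by computing the answer on a fresh wire and
measuring that wire alone. On success it removes the zero wires and stops. On
failure it applies $\Omega=W(I-2\iota_n\iota_n^\dagger)W^\dagger$ and tests
again. Since $(W\iota_n)^\dagger E=(1-|c|^2)I$, we have
\[
\Omega E=-2c(1-|c|^2)\,\iota_mV+(2|c|^2-1)E .
\]
So the operator of every successful run is a multiple of $V$. On every input, the
first $k+1$ tests all fail with probability $(1-|c|^2)(2|c|^2-1)^{2k}$. The sum
of these numbers over $k\ge0$ is at most $1/(4|c|^2)$, which proves the first
claim.

If $V$ is over $K_G$, let $q\in R_G$ be the product of the denominators of its
entries. By Lemma~\ref{le:block}, some $2^{-e}qV$ is a block.
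\end{proof}

\subsection{Encoding Quantum Operations}

\begin{definition}
A family $(\E_{n,m})$ is \emph{enumerable over} a finitely generated field $K$ if
an algorithm, given $n$, lists a finite or infinite sequence $A_1,A_2,\ldots$ of
matrices over $K$, with $2^n$ columns and a power of two as number of rows, such
that
\[
\sum_jA_j^\dagger A_j\le I,\qquad
\E_{n,m}(\rho)=\sum_{j:\ A_j\text{ has }2^m\text{ rows}}A_j\,\rho\,A_j^\dagger .
\]
\end{definition}

The obvious way to implement such a family is to complete $A_1$ to an isometry,
measure, and continue with $A_2$. This may be impossible over $K$. For instance,
over $\QQ(\sqrt2,i)$ the $1\times1$ matrix $\sqrt2-1$ has no completion: the
automorphism $\sqrt2\mapsto-\sqrt2$ preserves isometries, and sends this entry to
a number of modulus greater than one. However, a suitable multiple of any matrix
can be completed, by a form of stereographic projection.

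\begin{lemma}[Completion]\label{le:compl}
Let $B$ be a matrix over $K_G$, and let $\tau=\tr(B^\dagger B)$. One can compute
a matrix $B'$ over $K_G$ such that
\[
\frac{4}{(1+\tau)^2}\,B^\dagger B+B'^\dagger B'=I .
\]
\end{lemma}
\begin{proof}
For each row $b$ of $B$ and each vector $\psi$, Lagrange's identity reads
\[
\|b\|^2\|\psi\|^2-\Bigl|\sum_kb_k\psi_k\Bigr|^2
=\sum_{k<l}|\bar b_l\psi_k-\bar b_k\psi_l|^2 .
\]
Let $D$ have the linear forms $\bar b_l\psi_k-\bar b_k\psi_l$ as its rows, for
all $b$ and all $k<l$. Summing over $b$ gives $B^\dagger B+D^\dagger D=\tau I$.
Obtain $B'$ by stacking $2D/(1+\tau)$ on $(1-\tau)I/(1+\tau)$. The claim follows
from $4\tau+(1-\tau)^2=(1+\tau)^2$.
\end{proof}

We can therefore realize a fraction of one Kraus operator at a time. Returning to
each operator infinitely often, we lose nothing in the limit.

\begin{theorem}[Expressive Power of \Qs]\label{th:field}
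Let $G$ be any finite set of gates. A family $(\E_{n,m})$ is denoted by a term of
\Qs\ with gates in $\Gh$ iff it is enumerable over $K_G$. Consequently, a family
is denoted by some term of \Qs\ iff it is enumerable over a finitely generated
subfield of $\PC$.
\end{theorem}
\begin{proof}
The runs of a term can be enumerated, and their operators are over $R_G$. This
gives one direction. The last sentence of the theorem follows from the preceding
one and Lemma~\ref{le:contain}. By Proposition~\ref{pr:control}, it remains to
build a controller for a family enumerable over $K_G$.

Fix $n$. Inserting a zero matrix whenever the enumeration makes us wait, we may
assume that $A_j$ is computable for every $j\ge1$. The controller works in
stages. Each stage treats one index $j$, according to a computable schedule in
which every index occurs infinitely often. The controller stores a matrix $Z$
over $K_G$ and real weights $w_j\in K_G\cap[0,1)$, almost all zero. Initially
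$Z=I$ and all weights vanish. The invariant is:
\begin{enumerate}
\item the runs that have halted contribute $\sum_jw_jA_j\rho A_j^\dagger$, each
term with its own output length;
\item the runs that enter the next stage contribute $Z\rho Z^\dagger$;
\item $Z^\dagger Z=I-\sum_jw_jA_j^\dagger A_j$.
\end{enumerate}
Since $\sum_jA_j^\dagger A_j\le I$, condition (3) implies
\begin{equation}\label{eq:slack}
Z^\dagger Z\ge(1-\max_jw_j)I>0,\qquad
Z^\dagger Z\ge(1-w_j)A_j^\dagger A_j\quad\text{for all }j .
\end{equation}

At a stage that treats $j$, put
\[
\mu=\frac{1-w_j}{2^{n+2}},\qquad B=\mu A_j(Z^\dagger Z)^{-1}Z^\dagger,\qquad
\tau=\tr(B^\dagger B).
\]
Then $BZ=\mu A_j$. By~\eqref{eq:slack}, the matrix $A_j(Z^\dagger Z)^{-1/2}$ has
squared operator norm at most $1/(1-w_j)$, and it has $2^n$ columns. Hence
\[
0\le\tau=\mu^2\tr\bigl(A_j(Z^\dagger Z)^{-1}A_j^\dagger\bigr)
\le\frac{2^n\mu^2}{1-w_j}\le1 .
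\]
Take $B'$ from Lemma~\ref{le:compl}. Pad $B$ with zero qubits, and $B'$ with zero
rows, so that they have the same height. Then
\[
\ket0\otimes\frac{2B}{1+\tau}+\ket1\otimes B'
\]
is an isometry over $K_G$. The controller implements it by Lemma~\ref{le:retry}
and measures the first qubit.

On outcome $0$ it removes the padding qubits and halts. These runs contribute
$\varepsilon A_j\rho A_j^\dagger$, where $\varepsilon=4\mu^2/(1+\tau)^2$. On
outcome $1$ it replaces $Z$ by $B'Z$ and $w_j$ by $w_j+\varepsilon$.
Lemma~\ref{le:compl} gives
\[
(B'Z)^\dagger(B'Z)=Z^\dagger Z-\varepsilon A_j^\dagger A_j ,
\]
and $\mu^2\le\varepsilon\le4\mu^2<1-w_j$. So the invariant is preserved. All the
calculations use only conjugation and field operations, with divisors known to be
nonzero. They can therefore be performed on descriptions.

Each $w_j$ is nondecreasing. If its limit were $w<1$, each of its infinitely many
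increments would be at least $(1-w)^2/4^{n+2}$, which is absurd. So every $w_j$
tends to $1$. By (1) and monotone convergence, the controller denotes
$(\E_{n,m})$.
\end{proof}

For a single channel, that is, a trace-preserving completely positive map from
$n$ to $m$ qubits, the criterion splits into an analytic and an arithmetic part.
The \emph{Kraus space} of a channel is the linear span of its Kraus operators. It
does not depend on the decomposition, since it is the support of the Choi matrix.

\begin{corollary}\label{co:chan}
Suppose that $i\in K_G$. A channel $\E$ is realized by a term with gates in $\Gh$
iff its matrix entries are computable complex numbers and its Kraus space has a
basis over $K_G$.
\end{corollary}
\begin{proof}
Suppose that $\E$ is realized. The operators of the runs span the Kraus space.
Their partial sums give Choi matrices $J_k$ increasing to the Choi matrix $J$ of
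$\E$. Since $\|J-J_k\|\le2^n-\tr J_k$, and this bound is computable and tends to
$0$, the matrix $J$ is computable.

Conversely, let $B_1,\ldots,B_r$ be a basis over $K_G$. Then
$\E(\rho)=\sum_{a,b}\chi_{ab}B_a\rho B_b^\dagger$, with $\chi$ computable and
positive definite. Fix a rational $\lambda>0$ with $\chi\ge\lambda I$. Compute
Hermitian matrices $\chi_k$ over $\QQ(i)$ with $\chi_0=0$ and
\[
\|\chi_k-(1-2^{-k})\chi\|\le2^{-k-3}\lambda .
\]
Each difference $\chi_{k+1}-\chi_k$ is positive definite. By Gaussian
elimination, and because positive rationals are sums of rational squares, it is
effectively a finite sum of matrices $vv^\dagger$ with $v$ over $\QQ(i)$. The
matrices $\sum_av_aB_a$, for all these $v$, enumerate $\E$.
Theorem~\ref{th:field} applies.
\end{proof}

For example, with Clifford+$T$ gates a unitary channel is realizable iff the
unitary is proportional to a matrix over $\QQ(e^{i\pi/4})$. On the other hand,
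\emph{every} computable channel of full Kraus rank is realizable, with no error.

\begin{corollary}\label{co:sep}
For $n\ge1$, let $U_n$ apply $\rot\bigl((n^2-1)/(n^2+1)\bigr)$ to the first of
$n$ qubits. The family $(U_n)$ is implemented by a term of \Qs\ with
$G=\emptyset$. No term of \Qc\ realizes it, whatever its gates, even if
additional output qubits may be traced out.
\end{corollary}
\begin{proof}
The matrices $U_n$ are rational, so Theorem~\ref{th:field} gives the first claim.
Suppose that a term of \Qc\ with gate set $G$ realizes the family. On input
$\ket{0^n}$, the probability of reading $1$ on the first qubit is
$4n^2/(n^2+1)^2$, and this number lies in $R_G$. By B\'ezout's identity, every
odd prime dividing some $n^2+1$ is then invertible in $R_G$. There are infinitely
many such primes.

However, by the Nullstellensatz the finitely generated algebra $R_G\otimes\QQ$
maps to a number field. Under this map, $R_G$ lands in $\mathcal O[1/N]$ for some
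$N$, where $\mathcal O$ is the ring of integers. So only primes dividing $N$ can
be invertible in $R_G$.
\end{proof}

\subsection{The Cost of Division}

\begin{theorem}\label{th:cost}
Let $K$ be a finitely generated subfield of $\PC$, closed under conjugation.
\begin{enumerate}
\item If $K$ is algebraic, there is a finite $G$ such that a $G$-controller,
given a description of any isometry over $K$, implements it in expected
polynomial time.
\item Otherwise, there are one-qubit states $v_k$ over $K$, with descriptions of
size $O(k)$, such that for every finite $G$, any $G$-controller implementing
$v_k$ applies $\Omega(2^k)$ gates in expectation.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Write $K=\QQ(\theta)$. Arithmetic in a fixed number field takes polynomial
time. So, given $V$, we can find a positive integer $q$ and a description of $qV$
over $\ZZ[\theta]$. Choose $l$ with $2^{l-1}<q\le2^l$. The entries of $2^{-l}qV$
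have modulus at most $1$, and their real and imaginary parts lie in
$\DD[\mathrm{Re}\,\theta,\mathrm{Im}\,\theta]$. The algebraic case of
Lemma~\ref{le:short} gives a circuit of polynomial size with block $cV$, where
$1/c$ is polynomially bounded. Now apply Lemma~\ref{le:retry}.

(2) If $z\in K$ is transcendental, so is one of $z+\bar z$ and $z\bar z$. Thus
$K$ contains a real transcendental $t$. Put
\[
x=2^kt-\lfloor2^kt\rfloor,\qquad v_k=\frac{(1-x^2,\ 2x)}{1+x^2}.
\]
Given $G$, let $\partial$ be a derivation of the finitely generated field
$K_G(t)$ with $\partial t=1$. To obtain one, extend $t$ to a transcendence basis;
the partial derivative with respect to $t$ then extends to the remaining finite
extension. Apply $\partial$ to matrices entrywise, and let
$\kappa=\max_{g\in\Gh}\|\partial g\|$.

Consider a controller that implements $v_k$. The operator of each run $b$ is a
vector $A_b=\lambda_bv_k$, with $\lambda_b\in K_G(t)$ and
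$\sum_b|\lambda_b|^2=1$. The vector $\partial v_k$ is orthogonal to $v_k$, and
has norm $2^{k+1}/(1+x^2)\ge2^k$. Hence
\[
\|\partial A_b\|\ge2^k|\lambda_b| .
\]

Let $\mathcal B$ be the set of runs with at most $N$ gates. For $b\in\mathcal B$,
the product rule gives $\partial A_b=\sum_{j\le N}A_b^{(j)}$. Here $A_b^{(j)}$ is
obtained by replacing the $j$-th gate $g$ of the run by $\partial g$, and is zero
if there is no such gate.

Fix $j$, and group the runs by their history before the $j$-th gate. The vectors
reached by these histories have squared norms summing to at most $1$. Applying
$\partial g$ multiplies a norm by at most $\kappa$. The continuations of each
history do not increase the total squared norm. So
$\sum_b\|A_b^{(j)}\|^2\le\kappa^2$, and the triangle inequality gives
\[
4^k\sum_{b\in\mathcal B}|\lambda_b|^2
\le\sum_{b\in\mathcal B}\|\partial A_b\|^2\le\kappa^2N^2 .
\]
If the expected number of gates is finite, let $N$ be twice this number. By
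Markov's inequality, $\sum_{b\in\mathcal B}|\lambda_b|^2\ge1/2$. Therefore
$\kappa N\ge2^k/\sqrt2$.
\end{proof}

\section{Conclusion and Further Work}

The equivalence between \Qc\ and finitely generated circuit families has an
algebraic explanation: both compute exactly the isometries that are computable
over a finitely generated ring, and with suitable gates they do so at polynomial
cost. Adding measurement replaces the ring by its fraction field, and isometries
by enumerable quantum operations. For isometries, the new power is available at
polynomial expected cost precisely in the algebraic case.

Three questions remain outside these results. First, the number of ancillas we
use grows with the description of the isometry, whereas one ancilla suffices for
the rings of~\cite{GS13,Dea26}. We do not know whether a constant number suffices
for every $R_G$. Second, Theorem~\ref{th:field} gives no time bound for
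operations other than isometries. Third, we have classified terms by their action
on lists of qubits. Is there a similar arithmetic description of the definable
transformations that take quantum operations as arguments?

\end{document}
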